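\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_{\V}}

\title{A monotonicity proof of $\Gamma$-convergence\\ for the graph Ohta-Kawasaki MBO scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Gennip proved that the rescaled Lyapunov functionals of a graph Merriman-Bence-Osher (MBO) scheme $\Gamma$-converge to the graph Ohta-Kawasaki functional as the time step vanishes. We give a short proof of this theorem for all the graphs and parameters it covers.

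The Lyapunov functional is concave in the time step and nonnegative at time zero. Its rescalings therefore increase to their pointwise limit. This one fact gives the lower bound, the upper bound, and equi-coercivity, with or without a mass constraint. The proof uses no spectral expansion, auxiliary Ginzburg-Landau functional, or remainder estimate.
\end{abstract}

\section{Introduction}

The subject of this note is the limit $\tau\downarrow0$ of the functionals
\[
\tilde J_\tau(u)=\frac1\tau\ip{\chi_V-u}{e^{-\tau L}u},
\]
where $u$ is a $[0,1]$-valued function on the nodes of a finite graph and $L$ is the graph Laplacian plus $\gamma\geq0$ times its pseudoinverse. They are Lyapunov functionals for an MBO scheme \cite{MBO} which Van Gennip \cite{vG} designed to minimize a graph version of the Ohta-Kawasaki energy \cite{OK}. The main theorem of \cite{vG} identifies that energy as their $\Gamma$-limit. For $\gamma=0$ it links the standard graph MBO scheme \cite{vGGOB} to the graph total variation.

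We know of two earlier proofs. The original one \cite[Section 5.4]{vG} expands $\tilde J_\tau$, the total variation, and the $H^{-1}$ norm in Laplacian eigenfunctions and matches the expansions. It proves the lower bound separately for binary and nonbinary limits, and proves equi-coercivity by a further estimate and an argument by contradiction. Budd and Van Gennip \cite[Section 6.1]{BvG} obtain the case $\gamma=0$ as part of a result on semi-discrete Allen-Cahn schemes. They first find the $\Gamma$-limit of a double-obstacle Ginzburg-Landau functional and then transfer it to the Lyapunov functional by estimating the difference between the two.

Both proofs separate a singular penalty from a regular part, and must control each while $u$ and $\tau$ vary together. We instead fix $u$ and differentiate twice in $\tau$. The sign of the second derivative shows that $\tilde J_\tau(u)$ increases as $\tau$ decreases. The lower bound then takes one line, with no cases, and equi-coercivity follows from it.

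The ideas behind this argument have precedents. Esedo\=glu and Otto \cite{EO} used an approximate monotonicity in the time step to prove $\Gamma$-convergence of continuum thresholding energies, which are normalized by $\tau^{-1/2}$. Monotonicity of $t^{-1}\langle u,u-e^{-tL}u\rangle$ is classical in the theory of closed quadratic forms \cite[Section 1.3]{FOT}. It is also well known that increasing sequences of continuous functionals $\Gamma$-converge to their pointwise limits \cite[Chapter 5]{DalMaso}. Our contribution is to observe that $\tilde J_\tau$ is exactly monotone and that this reduces Van Gennip's theorem to calculus in one variable. None of the cited results is assumed below.

Sections~\ref{sec:setup} and~\ref{sec:OK} contain the definitions; Remark~\ref{rem:factor} corrects a factor $2$ in the arXiv version of \cite{vG}, to which our references point. The main result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:MBO}. In Section~\ref{sec:classes}, which is independent of that proof, we derive the other theoretical result of \cite{vG}, the graph transformation with its comparison principles, also without eigenfunctions. Section~\ref{sec:discussion} is a brief discussion.

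\section{Setup}\label{sec:setup}

We use the setting of \cite{vG}. The parameter $q$ of that paper equals $1$, as its $\Gamma$-convergence theorem requires. Let $G=(V,E,\omega)$ be a finite, simple, connected, undirected graph with at least two nodes. The weights $\omega_{ij}=\omega_{ji}$ are positive on edges and zero otherwise, and $d_i:=\sum_j\omega_{ij}$. Fix $r\in[0,1]$ and $\gamma\geq0$. On the space $\V$ of functions $V\to\R$, define
\[
\ip uv:=\sum_{i}d_i^ru_iv_i,\qquad
(\Delta u)_i:=d_i^{-r}\sum_{j}\omega_{ij}(u_i-u_j),\qquad
\TV(u):=\frac12\sum_{i,j}\omega_{ij}|u_i-u_j|.
\]
We write $\chi_S$ for the indicator function of $S\subset V$. Mass, volume, and average are
\[
\M(u):=\ip u{\chi_V},\qquad \vol(V):=\M(\chi_V),\qquad \A(u):=\frac{\M(u)}{\vol(V)}\chi_V.
\]
Finally, let $\K:=[0,1]^V$, $\V^b:=\{0,1\}^V$, and $\K_M:=\{u\in\K:\M(u)=M\}$.

Symmetry of the weights gives
\begin{equation}\label{eq:green}
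\ip{\Delta u}v=\frac12\sum_{i,j}\omega_{ij}(u_i-u_j)(v_i-v_j).
\end{equation}
Thus $\Delta$ is self-adjoint and, as $G$ is connected, its kernel consists of the constants. It therefore acts bijectively on their orthogonal complement, the functions of mass zero.

\section{The graph Ohta-Kawasaki functional}\label{sec:OK}

For $u\in\V$, let $\varphi^u$ be the unique function of mass zero with $\Delta\varphi^u=u-\A(u)$. The $H^{-1}$ norm is given by $\|u-\A(u)\|_{H^{-1}}^2:=\ip{\varphi^u}{\Delta\varphi^u}$. The Ohta-Kawasaki functional and the associated linear operator are
\begin{equation}\label{eq:F0}
F_0(u):=\TV(u)+\gamma\|u-\A(u)\|_{H^{-1}}^2,\qquad Lu:=\Delta u+\gamma\varphi^u.
\end{equation}
Since $\varphi^u$ is orthogonal to $\A(v)$, we have $\ip{Lu}v=\ip{\Delta u}v+\gamma\ip{\varphi^u}{\Delta\varphi^v}$. Hence
\begin{equation}\label{eq:L}
L\text{ is self-adjoint},\qquad L\chi_V=0,\qquad \ip{Lu}u=F_0(u)\quad\text{for }u\in\V^b.
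\end{equation}
The last identity uses \eqref{eq:green} and the equality $(u_i-u_j)^2=|u_i-u_j|$ for binary $u$.

\begin{remark}\label{rem:factor}
The definition of $F_0$ printed in \cite{vG} has $\gamma/2$ where \eqref{eq:F0} has $\gamma$, with the same operator $L$. However, the spectral formula for $F_0$ in \cite[Section 4.2]{vG}, which the $\Gamma$-convergence proof there uses, represents the functional in \eqref{eq:F0}. This is the correct normalization. For a single edge of weight $1$ and $u=(1,0)$ we have $\TV(u)=1$, $\|u-\A(u)\|_{H^{-1}}^2=\frac14$, and
\[
\tilde J_\tau(u)=\frac{1-e^{-\tau(2+\gamma/2)}}{2\tau}\longrightarrow1+\frac\gamma4 .
\]
No generality is lost: to obtain the limit with coefficient $\gamma/2$, replace $\gamma$ by $\gamma/2$ in $L$.
\end{remark}

\section{Graph MBO schemes}\label{sec:MBO}

\subsection{Monotonicity in the time step}

One iteration of the schemes in \cite{vG} applies $e^{-\tau L}$ and then thresholds, either at $\frac12$ or so as to conserve mass. We need only their Lyapunov functional and its rescaling,
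\[
J_\tau(u):=\ip{\chi_V-u}{e^{-\tau L}u},\qquad \tilde J_\tau(u):=\frac1\tau J_\tau(u).
\]
By \eqref{eq:L}, the operator $e^{-\tau L}$ is self-adjoint and fixes $\chi_V$, so
\begin{equation}\label{eq:J}
J_\tau(u)=\M(u)-\ip u{e^{-\tau L}u}.
\end{equation}
Let $\tilde F_0:=F_0$ on $\V^b$ and $\tilde F_0:=+\infty$ on $\K\setminus\V^b$.

\begin{lemma}\label{lem:mono}
For each $u\in\K$, we have $\tilde J_\tau(u)\uparrow\tilde F_0(u)$ as $\tau\downarrow0$.
\end{lemma}

\begin{proof}
Put $g(t):=J_t(u)$ for $t\geq0$. From \eqref{eq:J},
\[
g(0)=\sum_id_i^ru_i(1-u_i)\geq0,\qquad g'(0)=\ip{Lu}u,\qquad g''(t)=-\|Le^{-tL/2}u\|_{\V}^2\leq0.
\]
Concavity and $g(0)\geq0$ give $g(\tau)\geq\frac\tau\sigma g(\sigma)$ for $0<\tau\leq\sigma$, that is, $\tilde J_\tau(u)\geq\tilde J_\sigma(u)$. If $u$ is binary, then $g(0)=0$ and $g(\tau)/\tau\to g'(0)=F_0(u)$ by \eqref{eq:L}. Otherwise $g(0)>0$ and $g(\tau)/\tau\to+\infty$.
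\end{proof}

\subsection{$\Gamma$-convergence and equi-coercivity}

The choices $X=\K$ and $X=\K_M$ in the next statement give all three theorems of \cite[Section 5.4]{vG}: $\Gamma$-convergence, equi-coercivity, and their mass constrained version.

\begin{theorem}\label{thm:main}
Let $X\subset\K$ be closed and let $\tau_k>0$ satisfy $\tau_k\to0$.
\begin{itemize}
\item[(LB)] If $u_k\to u$ in $X$, then $\tilde F_0(u)\leq\liminf_{k\to\infty}\tilde J_{\tau_k}(u_k)$.
\item[(UB)] For each $u\in X$ there is a sequence $u_k\to u$ in $X$ with $\limsup_{k\to\infty}\tilde J_{\tau_k}(u_k)\leq\tilde F_0(u)$.
\item[(EC)] If $u_k\in X$ and $\sup_k\tilde J_{\tau_k}(u_k)<\infty$, then a subsequence of $\{u_k\}$ converges to an element of $X\cap\V^b$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $\sigma>0$. Eventually $\tau_k\leq\sigma$, so Lemma~\ref{lem:mono} and the continuity of $\tilde J_\sigma$ give
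\[
\liminf_{k\to\infty}\tilde J_{\tau_k}(u_k)\geq\lim_{k\to\infty}\tilde J_\sigma(u_k)=\tilde J_\sigma(u).
\]
Letting $\sigma\downarrow0$ proves (LB). By the same lemma, $u_k:=u$ satisfies (UB). For (EC), compactness of $X$ provides a subsequence with a limit $u\in X$. Applying (LB) to it gives $\tilde F_0(u)<\infty$, so $u$ is binary.
\end{proof}

This completes the proof of the main theorem. We add two consequences.

\subsection{Minimizers and mass constraints}

In \cite{vG} the theorem is used to show that minimizers of $J_\tau$ converge along subsequences to minimizers of $F_0$. In fact they are exact minimizers once $\tau$ is small. The reduction to vertices in the following proof is familiar from concave reformulations of zero-one programs \cite{Rag}.

\begin{corol}\label{cor:exact}
Let $M$ be such that $\K_M\cap\V^b\neq\emptyset$. For all sufficiently small $\tau>0$, every minimizer of $J_\tau$ over $\K_M$ is binary and minimizes $F_0$ over $\K_M\cap\V^b$.
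\end{corol}

\begin{proof}
Let $u^*$ minimize $F_0$ over the finite set $\K_M\cap\V^b$. Since $e^{-\tau L}$ is positive definite, \eqref{eq:J} is strictly concave in $u$. Its minimizers over the polytope $\K_M$ are therefore vertices. If a vertex $p$ has $\tilde F_0(p)>F_0(u^*)$, then Lemma~\ref{lem:mono} gives $\tilde J_\tau(p)>F_0(u^*)\geq\tilde J_\tau(u^*)$ for all small $\tau$, so $p$ is not a minimizer. There are only finitely many vertices.
\end{proof}

\begin{remark}
The constraint may also vary with $k$. Let $X_1\supset X_2\supset\cdots$ be closed subsets of $\K$ with intersection $X$. Redefine $\tilde J_{\tau_k}$ as $+\infty$ outside $X_k$ and $\tilde F_0$ as $+\infty$ outside $X$. At points of $X$, both bounds follow as before. If $u_k\to u\notin X$, then $u$ lies outside some closed set $X_m$, so $u_k\notin X_k$ for large $k$ and both sides of each bound are infinite. Again (EC) follows from (LB).

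Taking $X_k=\{u\in\K:\M(u)\in C_k\}$ with closed decreasing sets $C_k$ gives the relaxed mass constraints of the corollary in \cite[Section 5.4]{vG}. That corollary prescribes only $\bigcap_kC_k$, but some further hypothesis is needed. If $C_1=\{0\}$ and $C_k=[0,\infty)$ for $k\geq2$, then the admissible sequence $0,\chi_V,\chi_V,\ldots$ has zero energy, yet its limit has nonzero mass.
\end{remark}

\section{Special classes of graphs}\label{sec:classes}

For $j\in V$, the equilibrium measure of $V\setminus\{j\}$ is the function $\nu^j$ with $\nu^j_j=0$ and $(\Delta\nu^j)_i=1$ for $i\neq j$. Since $\Delta\nu^j$ must have mass zero, the second condition is equivalent to
\begin{equation}\label{eq:nu}
\Delta\nu^j=-\vol(V)\,d_j^{-r}\big(\chi_{\{j\}}-\A(\chi_{\{j\}})\big).
\end{equation}
In particular, $\nu^j$ exists and is unique. For $i\neq j$ set
\[
a_{ij}:=d_i^{-r}\omega_{ij}+\gamma\frac{d_j^r}{\vol(V)}\big(\nu^j-\A(\nu^j)\big)_i .
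\]
The class $\mathcal C_\gamma$ of \cite[Section 6.1]{vG} consists of the graphs for which all $a_{ij}\geq0$, with strict inequality whenever $\omega_{ij}>0$. As in \cite{vG}, we identify $-a_{ij}$ as the off-diagonal entries of $L$. Standard arguments for matrices with this sign pattern then suffice.

\begin{theorem}
Let $G\in\mathcal C_\gamma$ and $u,v\in\V$.
\begin{enumerate}
\item If $r=0$, then $L$ is the Laplacian, also with $r=0$, of the connected undirected graph on $V$ with weights $a_{ij}$.
\item If $V'\subsetneq V$, $Lu\geq Lv$ on $V'$, and $u\geq v$ on $V\setminus V'$, then $u\geq v$ on $V$.
\item If $u\geq v$ on $V$, then $e^{-tL}u\geq e^{-tL}v$ on $V$ for all $t\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:nu}, $\varphi^{\chi_{\{j\}}}=-d_j^r(\nu^j-\A(\nu^j))/\vol(V)$, so $(L\chi_{\{j\}})_i=-a_{ij}$ for $i\neq j$. As $L\chi_V=0$, every $w\in\V$ satisfies
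\begin{equation}\label{eq:rows}
(Lw)_i=\big(L(w-w_i\chi_V)\big)_i=\sum_{j\neq i}a_{ij}(w_i-w_j).
\end{equation}
For $r=0$, self-adjointness gives $a_{ij}=a_{ji}$. Every edge of $G$ has $a_{ij}>0$, so the first statement follows.

For the second, suppose that $w:=u-v$ attains a negative minimum at $i$. Then $i\in V'$, so the sum in \eqref{eq:rows} is nonnegative, while each of its terms is nonpositive. Thus $w_j=w_i$ at every neighbour $j$ of $i$. By connectedness $w$ is a negative constant, which contradicts $w\geq0$ on $V\setminus V'$.

For the third, choose $c$ so large that the matrix $cI-L$ has nonnegative entries. The exponential series shows that $e^{-tL}=e^{-ct}e^{t(cI-L)}$ has nonnegative entries too.
\end{proof}

\section{Discussion and future work}\label{sec:discussion}

The proof of Theorem~\ref{thm:main} uses nothing about $L$ beyond \eqref{eq:L}. It applies unchanged to any self-adjoint operator on $\V$ that annihilates constants, with $\ip{Lu}u$ as the limit on binary functions. The operator need not be positive semidefinite or satisfy a comparison principle.

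Two questions lie beyond this argument. Corollary~\ref{cor:exact} concerns global minimizers, and does not say when the MBO iterates reach one. Also, the graph is fixed throughout. For a joint limit in which the graph grows as $\tau\to0$, Laux and Lelmi \cite[Section 5]{LL} point to monotonicity with the normalization $\tau^{-1/2}$ as the missing ingredient. Lemma~\ref{lem:mono} does not provide that stronger property.

\begin{thebibliography}{10}

\bibitem{BvG} J.~Budd and Y.~van Gennip, \emph{Graph Merriman-Bence-Osher as a semidiscrete implicit Euler scheme for graph Allen-Cahn flow}, SIAM J. Math. Anal. \textbf{52} (2020); arXiv:1907.10774.

\bibitem{DalMaso} G.~Dal Maso, \emph{An introduction to $\Gamma$-convergence}, Birkh\"auser, Boston, 1993.

\bibitem{EO} S.~Esedo\=glu and F.~Otto, \emph{Threshold dynamics for networks with arbitrary surface tensions}, Comm. Pure Appl. Math. \textbf{68} (2015), 808--864.

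\bibitem{FOT} M.~Fukushima, Y.~Oshima, and M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, de Gruyter, Berlin, 1994.

\bibitem{vG} Y.~van Gennip, \emph{An MBO scheme for minimizing the graph Ohta-Kawasaki functional}, arXiv:1711.04715 (2017).

\bibitem{vGGOB} Y.~van Gennip, N.~Guillen, B.~Osting, and A.~L. Bertozzi, \emph{Mean curvature, threshold dynamics, and phase field theory on finite graphs}, Milan J. Math. \textbf{82} (2014), 3--65.

\bibitem{LL} T.~Laux and J.~Lelmi, \emph{Large data limit of the MBO scheme for data clustering: $\Gamma$-convergence of the thresholding energies}, arXiv:2112.06737 (2021).

\bibitem{MBO} B.~Merriman, J.~Bence, and S.~Osher, \emph{Diffusion generated motion by mean curvature}, UCLA CAM Report 92-18, 1992.

\bibitem{OK} T.~Ohta and K.~Kawasaki, \emph{Equilibrium morphology of block copolymer melts}, Macromolecules \textbf{19} (1986), 2621--2632.

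\bibitem{Rag} M.~Raghavachari, \emph{On connections between zero-one integer programming and concave programming under linear constraints}, Oper. Res. \textbf{17} (1969), 680--684.

\end{thebibliography}

\end{document}
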